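\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\BSO}{B\mathrm{SO}(2)}

\title{\bf Tautological classes of flat surface bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that all tautological classes of degree $k$ vanish on flat bundles of closed genus $g$ surfaces once $5k\ge 2g+3$. For surfaces with a fixed disc we compute the tautological ring of flat bundles in every genus, up to one alternative which does not depend on the genus: whether the cube of the Euler class vanishes on Haefliger's classifying space in codimension two. We do not decide this alternative. The least genus in which $\kappa_1^k$ survives is $3k$ in one case and $\lceil 5k/2\rceil$ in the other.
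\end{abstract}

\bigskip

All homology and cohomology groups have rational coefficients, and $\Sigma_g$ is a closed oriented surface of genus $g\ge2$. Let $G_g$ be its group of orientation preserving $C^\infty$ diffeomorphisms, and $G_g^1$ the subgroup of those which are the identity near a fixed disc $D$. For a $\Sigma_g$-bundle $\pi:E\to B$, let $\psi$ be the Euler class of the vertical cotangent bundle and $\kappa_a=\pi_*(\psi^{a+1})\in H^{2a}(B)$. We say that $\kappa_a$ has degree $a$. A bundle with group $G$ is \emph{flat} if it is pulled back from $BG^\delta$, the classifying space of $G$ made discrete. Denote by
$$
R^*_\delta(g)\subset H^*(BG_g^\delta),\qquad R^*_\delta(g,1)\subset H^*(B(G_g^1)^\delta)
$$
the subrings generated by the $\kappa$ classes. The problem, which goes back to Morita \cite{M1}, is to determine which characteristic classes of surface bundles survive on flat bundles.

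\medskip

Morita deduced from Bott's vanishing theorem that $\kappa_a=0$ on flat bundles for $a\ge3$. Kotschick and Morita \cite{KM} proved that $\kappa_1^k\neq0$ in $R^*_\delta(g)$ for $g\ge 3k$, and asked whether $\kappa_2$ vanishes. Nariman \cite{N} computed the stable homology of $BG_g^\delta$ in terms of Haefliger's space, and showed that in large genus the question about $\kappa_2$ is equivalent to one about the cube of the Euler class of codimension two foliations. Outside the stable range, the only general upper bound that we know of is Looijenga's theorem \cite{L}: tautological classes of degree $k>g-2$ vanish already on the moduli space $\M_g$.

We close most of the gap between $g/3$ and $g-2$ by combining Bott's theorem with relations in the tautological ring of $\M_g$. The first such relation occurs in degree $[g/3]+1$. It was found by Morita \cite{M2} in cohomology and by Ionel \cite{I} in the Chow ring, and Ionel wrote it as a coefficient of the exponential of a linear combination of $\kappa$ classes. We use the larger family of the same shape conjectured by Faber and Zagier and proved by Pandharipande and Pixton \cite{PP}. Once $\kappa_3,\kappa_4,\dots$ are set to zero, these relations say that a certain polynomial in two variables vanishes to high order at one point. A polynomial of bounded degree cannot vanish to arbitrary order, and this gives the unconditional statement
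$$
R^k_\delta(g)=0\qquad\text{whenever }\ 5k\ge 2g+3 .
$$

For surfaces with a fixed disc the same argument gives all the relations. Define polynomials $H_i$ by
$$
\sum_{i\ge0}H_i\,t^i=\exp\Big(\kappa_1t-\frac{36}{5}\,\kappa_2t^2\Big).
$$
Theorem \ref{T.main} says that either
$$
R^*_\delta(g,1)=\Q[\kappa_1]\big/\big(\kappa_1^{[g/3]+1}\big)\qquad\text{for every }g,
$$
or
$$
R^*_\delta(g,1)=\Q[\kappa_1,\kappa_2]\big/\big(H_i\kappa_2^j\ :\ 3i+5j>g\big)\qquad\text{for every }g.
$$
The first case holds exactly when $\kappa_2$ vanishes on all flat bundles.

This falls short of a full solution in two respects. We do not decide which case occurs, that is, we do not answer the question of Kotschick and Morita about $\kappa_2$. And for closed surfaces, in the second case, our upper and lower bounds on $\dim R^k_\delta(g)$ may differ by one.

\medskip

Section 1 begins with a criterion for a homology class of the mapping class group to come from flat bundles (Theorem \ref{T.lift}). We then state the relations (Theorem \ref{T.rel}) and the main Theorem \ref{T.main}, and derive its consequences. Section 2 proves the relations. Section 3 shows that there are no others, by multiplying cycles of genus three and five. These two cycles are constructed in the Appendix.

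\section{Lifting cycles to flat bundles}

Let $B\Gamma$ be the classifying space of transversely oriented smooth Haefliger structures of codimension two. Let $\nu:B\Gamma\to\BSO=\CP^\infty$ classify the normal bundle, and let $e$ denote the Euler class.

Let $G$ be $G_g$ or $G_g^1$. Given a fibration $Z\to\BSO$, write $\M^Z$ for the space which classifies $G$-bundles $E\to B$ together with a lift to $Z$ of the classifying map of the vertical tangent bundle. For $G=G_g^1$ this tangent bundle is trivialized on $B\times D$, and the lift is required to be constant there. The space $\M^Z$ fibers over $BG$, and the fiber is the space of lifts over a single surface. We use three known results.

\begin{itemize}
\item[(a)] (Bott \cite{B}) $e^4=0$ in $H^8(B\Gamma)$.
\item[(b)] (Thurston \cite{T}) The homotopy fiber $F$ of $\nu$ is $3$-connected.
\item[(c)] (Mather--Thurston \cite{T}; see \cite{N} for this formulation) The natural map $BG^\delta\to\M^{B\Gamma}$ over $BG$ is an isomorphism on homology.
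\end{itemize}

Throughout the paper we put
$$
m=2\ \text{ if }e^3=0\text{ in }H^6(B\Gamma),\qquad m=3\ \text{ otherwise.}
$$
In both cases $e^{m+1}=0$. Rationally, this turns out to be the only obstruction to flatness.

\begin{theorem}\label{T.lift}
Let $G$ be $G_g$ or $G_g^1$. The image of $H_*(BG^\delta)\to H_*(BG)$ is spanned by the images of $H_*(B)$, where $E\to B$ runs over the $G$-bundles on finite complexes which satisfy $\psi^{m+1}=0$ in $H^*(E)$. In particular, the map is onto in degrees at most $2m-1$.
\end{theorem}

\begin{proof}
The total space of a flat bundle carries a Haefliger structure whose normal bundle is the vertical tangent bundle. So $\psi^{m+1}=0$ on it, which gives one inclusion. We prove the other in three steps.

\smallskip
\emph{Step 1.} Let $X\to\BSO$ be the fiberwise rationalization of $\nu$, with fiber $F_\Q$. Choose a cell structure on $\Sigma_g$, relative to $D$ if $G=G_g^1$. It presents the space of lifts to $B\Gamma$ as a finite tower of fibrations with fibers $\Omega^jF$, $j\le2$. These are simply connected by (b), and the same holds for $X$ and $F_\Q$. By the five lemma, the map between the two spaces of lifts is an isomorphism on rational homotopy groups, and hence on rational homology. The Serre spectral sequence over $BG$ shows that $\M^{B\Gamma}\to\M^X$ is a rational homology isomorphism. By (c), it suffices to lift homology classes to $\M^X$.

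\smallskip
\emph{Step 2.} We claim that the inclusion $\CP^m\to\CP^\infty$ lifts to $X$. For $m=2$ all obstruction groups vanish by (b).

Let $m=3$, put $\pi_j=\pi_j(F_\Q)$, and let $X\to X_5\to X_4\to\CP^\infty$ be the first stages of the Moore--Postnikov tower. Since $H^5(\CP^\infty;\pi_4)=0$, we have $X_4\simeq\CP^\infty\times K(\pi_4,4)$. Therefore
$$
H_6(X_4)=\Q\,[\CP^3]\ \oplus\ [\CP^1]\otimes\pi_4 .
$$
The fibration $X_5\to X_4$ is classified by a class $\xi\in H^6(X_4;\pi_5)=\mathrm{Hom}(H_6(X_4),\pi_5)$, which vanishes on the image of $H_6(X)$. As $e^3\neq0$ on $X$, this image contains an element of the form $[\CP^3]+[\CP^1]\otimes x$ with $x\in\pi_4$.

Let $f:\CP^3\to X_4$ have as its components the inclusion and the class $e^2\otimes x$. Then $f_*[\CP^3]=[\CP^3]+[\CP^1]\otimes x$, so $f^*\xi=0$ and $f$ lifts to $X_5$. The remaining obstructions lie in $H^{j+1}(\CP^3;\pi_j)$ with $j\ge6$, and vanish.

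\smallskip
\emph{Step 3.} Let $Y\to\CP^\infty$ be the homotopy fiber of $e^{m+1}:\CP^\infty\to K(\Q,2m+2)$. The inclusion of $\CP^m$ lifts to a map $\CP^m\to Y$, which is a rational homology isomorphism by the Gysin sequence. The groups $\pi_j$ are rational vector spaces, so $H^*(Y,\CP^m;\pi_j)=0$. Hence the lift of Step 2 extends to a map $Y\to X$ over $\CP^\infty$.

Now suppose $\psi^{m+1}=0$ on $E$. Then the classifying map of the vertical tangent bundle lifts to $Y$. For $G=G_g^1$ the lift can be taken constant on $B\times D$: this subspace is a homotopy retract of $E$, so $\psi^{m+1}$ vanishes in $H^*(E,B\times D)$ as well. Composing with $Y\to X$ lifts $B\to BG$ to $\M^X$, as required.

\smallskip
Finally, a class of degree $d\le2m-1$ is carried by a complex $B$ of dimension $d$. Then $\dim E\le 2m+1$, so $\psi^{m+1}=0$.
\end{proof}

In particular $\kappa_a=0$ on flat bundles for $a\ge m$. We next describe the tautological ring modulo these classes.

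\begin{defn}\label{D.H}
Let $J$ be the ideal generated by the $\kappa_a$ with $a\ge3$, in any ring generated by $\kappa$ classes. Define $H_i\in\Q[\kappa_1,\kappa_2]$ by
\begin{equation}\label{eq.H}
\sum_{i\ge0}H_i\,t^i=\exp\Big(\kappa_1t-\frac{36}{5}\,\kappa_2t^2\Big).
\end{equation}
\end{defn}

Since $H_i\equiv\kappa_1^i/i!$ modulo $\kappa_2$, the products $H_i\kappa_2^j$ form a basis of $\Q[\kappa_1,\kappa_2]$. Differentiating (\ref{eq.H}) gives $\kappa_1H_i=(i+1)H_{i+1}+\frac{72}{5}\kappa_2H_{i-1}$. So the products with $3i+5j>g$ span an ideal.

\begin{theorem}\label{T.rel}
\begin{enumerate}
\item[\rm(i)] In the subring of $H^*(BG_g^1)$ generated by the $\kappa$ classes, $H_i\kappa_2^j\in J$ whenever $3i+5j>g$.
\item[\rm(ii)] In the tautological Chow ring $R^*(\M_g)$, we have $R^k(\M_g)\subset J$ whenever $5k\ge2g+3$.
\item[\rm(iii)] In $R^*(\M_g)$, the class $\kappa_1^k$ lies in $J+(\kappa_2)$ whenever $3k>g$.
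\item[\rm(iv)] The degree $k$ part of $R^*(\M_g)/J$ has dimension at most
$$
1+\#\{(i,j):\ i+2j=k,\ 3i+5j\le g\}.
$$
\end{enumerate}
\end{theorem}

This is proved in Section 2. Our main result is the following; its proof is completed in Section 3.

\begin{theorem}\label{T.main}
For every $g\ge2$ we have $R^k_\delta(g)=0$ when $5k\ge2g+3$. Moreover:
\begin{enumerate}
\item[\rm(i)] If $m=2$, then $R^*_\delta(g)=R^*_\delta(g,1)=\Q[\kappa_1]/(\kappa_1^{[g/3]+1})$.
\item[\rm(ii)] If $m=3$, then
$$
R^*_\delta(g,1)=\Q[\kappa_1,\kappa_2]\big/\big(H_i\kappa_2^j:3i+5j>g\big).
$$
The restriction $R^k_\delta(g)\to R^k_\delta(g,1)$ is onto, with kernel of dimension at most one.
\end{enumerate}
\end{theorem}

It gives the least genus in which a power of $\kappa_1$ survives.

\begin{cor}\label{C.power}
If $m=2$, then $\kappa_1^k\ne0$ in $R^*_\delta(g)$ or in $R^*_\delta(g,1)$ exactly when $g\ge3k$. If $m=3$, then $\kappa_1^k\neq0$ in $R^*_\delta(g,1)$ exactly when $g\ge\lceil5k/2\rceil$. In that case the least genus for closed surfaces is $\lceil5k/2\rceil$ or $\lceil5k/2\rceil-1$.
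\end{cor}

\begin{proof}
The first statement is Theorem \ref{T.main}(i). By (\ref{eq.H}),
$$
\frac{\kappa_1^k}{k!}=\sum_{j=0}^{[k/2]}\frac1{j!}\Big(\frac{36}5\Big)^jH_{k-2j}\,\kappa_2^j .
$$
For $m=3$ the term with index $j$ is a basis element of $R^*_\delta(g,1)$, up to a nonzero factor, if $3k-j\le g$. It is zero otherwise. So the sum is nonzero exactly when $g\ge3k-[k/2]=\lceil5k/2\rceil$. For closed surfaces, note that $g\le\lceil5k/2\rceil-2$ is equivalent to $5k\ge2g+3$.
\end{proof}

\begin{cor}\label{C.equiv}
The following are equivalent:
\begin{enumerate}
\item[\rm(1)] $m=3$;
\item[\rm(2)] $\kappa_2\neq0$ for some flat surface bundle;
\item[\rm(3)] $\kappa_1^2\neq0$ for some flat bundle of genus five;
\item[\rm(4)] the bound $g\ge3k$ of Kotschick and Morita fails to be optimal for some $k$.
\end{enumerate}
\end{cor}

\begin{proof}
If $m=2$, then $\kappa_2=0$ on flat bundles, and Corollary \ref{C.power} rules out (3) and (4). If $m=3$, then $\kappa_2$ and $\kappa_1^2$ are nonzero in $R^*_\delta(5,1)$ by Theorem \ref{T.main}(ii). This gives (2), (3) and (4).
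\end{proof}

\begin{remark}
The equivalence of (1) and (2) is due to Nariman \cite{N}. The corollary also shows what it would take to improve our vanishing range: any bound of the form $k>cg$ with $c<2/5$, valid in large genus, would imply that $\kappa_2$ vanishes on all flat bundles.
\end{remark}

\section{Generating functions}

We write $[f]_{t^k}$ for the coefficient of $t^k$ in $f$. Put
\begin{align*}
A(t)&=\sum_{i\ge0}\frac{(6i)!}{(3i)!\,(2i)!}\,t^i=1+60t+27720t^2+\cdots,\\
B(t)&=\sum_{i\ge0}\frac{(6i)!}{(3i)!\,(2i)!}\,\frac{6i+1}{6i-1}\,t^i=-1+84t+32760t^2+\cdots,
\end{align*}
and define power series $s_a(p)$ in the variables $p=(p_1,p_3,p_4)$ by
\begin{equation}\label{eq.s}
\log\big((1+p_3t)A(t)+(p_1+p_4t)B(t)\big)=\sum_{a\ge0}s_a(p)\,t^a .
\end{equation}
Thus $s_0=\log(1-p_1)$. We need the following cases of \cite[Theorem 1]{PP}.

\begin{theorem}[Pandharipande--Pixton]\label{T.FZ}
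Let $\kappa_0=2g-2$ and $n=3k-g-1$. The coefficient of $t^kp_1^{\alpha}p_3^{\beta}p_4^{\gamma}$ in
$$
\exp\Big(-\sum_{a\ge0}s_a(p)\,\kappa_at^a\Big)
$$
vanishes in $R^k(\M_g)$ whenever $\alpha+3\beta+4\gamma$ is at most $n$ and congruent to $n$ modulo $2$.
\end{theorem}

The relations in the lowest degree are those of \cite{I}, and part (iii) of Theorem \ref{T.rel} depends only on them. The other parts need the higher coefficients in $p$.

It is convenient to work with linear functionals.

\begin{defn}\label{D.F}
Let $L$ be a linear functional on the degree $k$ part of $\Q[\kappa_1,\kappa_2,\dots]$, $k\ge1$, which vanishes on $J$. Its \emph{generating function} is the polynomial
$$
F_L(s_1,s_2)=L\Big(\big[\exp(-s_1\kappa_1t-s_2\kappa_2t^2)\big]_{t^k}\Big).
$$
We call $L$ \emph{admissible in genus $g$} if it also vanishes on the relations of Theorem \ref{T.FZ} for that genus.
\end{defn}

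Set $y=s_2-\frac{36}5s_1^2$. By (\ref{eq.H}),
\begin{equation}\label{eq.F}
F_L=\sum_{i+2j=k}\frac{(-1)^{i+j}}{j!}\,L(H_i\kappa_2^j)\,s_1^i\,y^j .
\end{equation}
For $L\neq0$, let $o(L)$ be the least $j$ which occurs in (\ref{eq.F}). Then $0\le o(L)\le[k/2]$.

If $L$ is admissible in genus $g$, then the power series
\begin{equation}\label{eq.Phi}
\Phi(p)=(1-p_1)^{2-2g}\,F_L\big(s_1(p),s_2(p)\big)
\end{equation}
contains no monomial $p_1^\alpha p_3^\beta p_4^\gamma$ whose weight $\alpha+3\beta+4\gamma$ is at most $n$ and congruent to $n$ modulo $2$. To use this we need the first terms of (\ref{eq.s}).

\begin{lemma}\label{L.exp}
Up to terms of degree at least two in $p$,
\begin{align*}
s_1&=60+144p_1+p_3-p_4,\\
s_2&=25920+51840p_1+144p_4,\\
y&=-72576p_1-864p_3+1008p_4 .
\end{align*}
On the line $p_3=p_4=0$ we have the exact formulas
\begin{equation}\label{eq.line}
s_1=60\,\frac{1+\frac75p_1}{1-p_1},\qquad y=-72576\,\frac{p_1\,(1+\frac65p_1)}{(1-p_1)^2}.
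\end{equation}
\end{lemma}

\begin{proof}
On the line $p_3=p_4=0$,
$$
\frac{A+p_1B}{1-p_1}=1+\frac{60+84p_1}{1-p_1}\,t+\frac{27720+32760p_1}{1-p_1}\,t^2+\cdots .
$$
Taking the logarithm gives the formula for $s_1$, and $s_2=25920\,(1-\frac75p_1^2)/(1-p_1)^2$. The formula for $y$ follows. At $p=0$ the derivatives of (\ref{eq.s}) with respect to $p_3$ and $p_4$ are $t$ and $tB/A=-t+144t^2+\cdots$.
\end{proof}

Note that $y$ vanishes at $p=0$. This is the reason for the constant $36/5$.

\begin{prop}\label{P.order}
Let $L\neq0$ have degree $k$ and be admissible in genus $g$, and put $n=3k-g-1$.
\begin{enumerate}
\item[\rm(i)] Either $o(L)\ge n+1$ or $o(L)=n-1$.
\item[\rm(ii)] If $o(L)=n-1$, then the sum (\ref{eq.F}) has at least two nonzero terms.
\end{enumerate}
\end{prop}

\begin{proof}
Write $o=o(L)$. By (\ref{eq.F}) and Lemma \ref{L.exp}, the homogeneous part of $\Phi$ of lowest degree is a nonzero multiple of
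$$
(-72576p_1-864p_3+1008p_4)^o .
$$
So $p_1^o$ occurs in $\Phi$, and if $o\ge1$ then $p_1^{o-1}p_4$ occurs too.

Suppose $o\le n$. The monomial $p_1^o$ has weight $o$, so $o\not\equiv n$ modulo $2$. To prove (i) we must exclude $o\le n-3$. If $o\ge1$, this is excluded by $p_1^{o-1}p_4$, whose weight $o+3$ would be at most $n$ and congruent to $n$.

If $o=0$ and $n\ge3$, then $n$ is odd, so neither $p_1$ nor $p_3$ occurs in $\Phi$. Write $F$, $F_1$, $F_2$ for the values of $F_L$, $\partial F_L/\partial s_1$, $\partial F_L/\partial s_2$ at the point $(60,25920)$. The two conditions read
$$
(2g-2)F+144F_1+51840F_2=0,\qquad F_1=0 .
$$
The polynomial $F_L$ is weighted homogeneous of degree $k$, so Euler's identity gives $60F_1+51840F_2=kF$. Together these equations give $(2g-2+k)F=0$. But $F\neq0$ because $o=0$. This proves (i).

For (ii), suppose that $F_L$ is a multiple of $s_1^{k-2o}y^o$. By (\ref{eq.line}), the restriction of $\Phi$ to $p_3=p_4=0$ is a nonzero multiple of
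$$
p_1^o\,(1-p_1)^{2-2g-k}\,\big(1+\tfrac75p_1\big)^{k-2o}\,\big(1+\tfrac65p_1\big)^{o}.
$$
The coefficient of $p_1^{o+1}$ in this series is
$$
(2g-2+k)+\tfrac75(k-2o)+\tfrac65\,o\ >\ 0 .
$$
Since $o+1=n$, this contradicts admissibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.rel}]
We keep the notation $n=3k-g-1$. For $i+2j=k$, the inequality $3i+5j>g$ is the same as $j\le n$.

(i) Let $L$ be a nonzero functional on the degree $k$ part of the subring in question, vanishing on $J$. The group $G_g^1$ maps to $G_g$, and also to $G_{g+1}$ by attaching a handle inside $D$. Both maps preserve the classes $\kappa_a$, $a\ge1$. So $L$ is admissible in genus $g$ and in genus $g+1$. By Proposition \ref{P.order}(i),
$$
o(L)\in\{n-1\}\cup[n+1,\infty)\qquad\text{and}\qquad o(L)\in\{n-2\}\cup[n,\infty).
$$
Hence $o(L)\ge n+1$. By (\ref{eq.F}), $L$ vanishes on $H_i\kappa_2^j$ for all $j\le n$. As $L$ was arbitrary, these classes lie in $J$.

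(ii) The hypothesis $5k\ge2g+3$ means that $n-1\ge[k/2]$. Let $L$ be a nonzero functional on $R^k(\M_g)$ vanishing on $J$. Since $o(L)\le[k/2]$, Proposition \ref{P.order}(i) forces $o(L)=n-1=[k/2]$. But then (\ref{eq.F}) has only one term, which contradicts Proposition \ref{P.order}(ii).

(iii) Here $n\ge0$. A nonzero functional which vanishes on $J+(\kappa_2)$ has $F_L$ proportional to $s_1^k$. So $o(L)=0$ and (\ref{eq.F}) has one term. This again contradicts Proposition \ref{P.order}.

(iv) The dimension of a space of functionals is the number of distinct values that $o$ takes on it. By Proposition \ref{P.order}(i), these values are among $n-1$ and the integers $j\ge0$ with $n<j\le[k/2]$.
\end{proof}

\section{Products of flat cycles}

It remains to construct enough homology classes. As in \cite{KM}, we multiply classes of small genus by placing them on disjoint subsurfaces. This construction goes back to Miller \cite{Mi} and Morita \cite{M1}.

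Boundary connected sum gives homomorphisms $\mu:G_a^1\times G_b^1\to G^1_{a+b}$. These are also homomorphisms of the underlying discrete groups, so they define a product
$$
H_*(B(G_a^1)^\delta)\otimes H_*(B(G_b^1)^\delta)\longrightarrow H_*(B(G_{a+b}^1)^\delta).
$$
A class $z\in H_{2k}(B(G_g^1)^\delta)$ defines a functional on $\kappa$ polynomials of degree $k$ which vanishes on $J$. Write $F_z$ for its generating function. The $\kappa$ classes are additive: $\mu^*\kappa_a=\kappa_a\otimes1+1\otimes\kappa_a$ for $a\ge1$. Therefore
\begin{equation}\label{eq.mult}
F_{z\cdot z'}=F_z\,F_{z'} .
\end{equation}
In the same way, adding a handle on which the diffeomorphisms act trivially does not change $F_z$.

\begin{lemma}\label{L.flat}
There is a class $u\in H_2(B(G_3^1)^\delta)$ with $F_u=s_1$. If $m=3$, there is also a class $w\in H_4(B(G_5^1)^\delta)$ with $F_w=y$.
\end{lemma}

\begin{proof}
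By Lemma \ref{L.app} of the Appendix, $\kappa_1\neq0$ in $H^2(BG_3^1)$ and $\kappa_2\neq0$ in $H^4(BG_5^1)$. By Theorem \ref{T.lift}, all of $H_2(BG_3^1)$ comes from the discrete group, and for $m=3$ so does all of $H_4(BG_5^1)$. We may therefore choose $u$ and $w$ with $\langle\kappa_1,u\rangle=-1$ and $\langle\kappa_2,w\rangle=-1$. Then $F_u=s_1$, and (\ref{eq.F}) gives
$$
F_w=\langle H_2,w\rangle\,s_1^2+y .
$$
Finally $H_2=0$ in genus five, by Theorem \ref{T.rel}(i).
\end{proof}

The existence of $u$ is essentially the theorem of Kotschick and Morita that flat bundles of genus three can have nonzero signature.

\begin{proof}[Proof of Theorem \ref{T.main}]
The ideal $J$ vanishes on flat bundles, so the first assertion is Theorem \ref{T.rel}(ii).

Suppose $m=2$. Then $\kappa_2$ vanishes as well, and Theorem \ref{T.rel}(iii) shows that $\kappa_1^k=0$ in $R_\delta^*(g)$, and hence in $R^*_\delta(g,1)$, for $3k>g$. For $3k\le g$, add $g-3k$ handles to $u^k$. By (\ref{eq.mult}) the resulting class has generating function $s_1^k$, so $\kappa_1^k$ is nonzero in both rings. This proves (i).

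Suppose $m=3$. By Theorem \ref{T.rel}(i), the classes $H_i\kappa_2^j$ with $3i+5j>g$ vanish in $R^*_\delta(g,1)$. For each pair with $3i+5j\le g$, add $g-3i-5j$ handles to $u^iw^j$. This gives a class of genus $g$ with generating function $s_1^iy^j$. By (\ref{eq.F}), it pairs nontrivially with $H_i\kappa_2^j$ and trivially with every other $H_{i'}\kappa_2^{j'}$. So the remaining products are linearly independent, which gives the presentation in (ii).

The ring $R^*_\delta(g)$ is a quotient of $R^*(\M_g)/J$ and maps onto $R^*_\delta(g,1)$. The last assertion now follows from Theorem \ref{T.rel}(iv).
\end{proof}

\begin{remark}
Whatever the value of $m$, the class $u^k$ does not come from genus $3k-1$. Indeed it pairs nontrivially with $H_k$, which vanishes on flat bundles of that genus by Theorem \ref{T.rel}(i). So the slope $2/3$ in Nariman's homological stability theorem for the groups $(G_g^1)^\delta$ \cite{N} cannot be improved.
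\end{remark}

\appendix
\section{Appendix}

We check the two non-vanishing statements used in Lemma \ref{L.flat}. Rationally, $BG_g$ is $\M_g$, and $BG_g^1$ is a circle bundle with Euler class $\pm\psi$ over the universal curve $\pi:\M_{g,1}\to\M_g$. By the Gysin sequence,
\begin{equation}\label{eq.gysin}
H^{j}(\M_{g,1})\big/\psi\,H^{j-2}(\M_{g,1})\ \hookrightarrow\ H^j(BG_g^1).
\end{equation}
Below, the $\kappa$ classes on $\M_{g,1}$ are pulled back from $\M_g$.

Faber \cite{F} showed that $\lambda_g\lambda_{g-1}$ vanishes on the boundary of $\overline\M_g$ and pairs nontrivially with $\kappa_{g-2}$. A cohomology class on $\overline\M_g$ which vanishes on $\M_g$ is pushed forward from the normalized boundary \cite[8.2.8]{D}. Hence $\kappa_{g-2}\neq0$ in $H^*(\M_g)$. We also use the genus five relations of \cite{F},
\begin{equation}\label{eq.five}
\kappa_1^3=288\,\kappa_3,\qquad \kappa_1\kappa_2=20\,\kappa_3 ,
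\end{equation}
and Harer's theorem \cite{H} that $H^2(\M_{5,1})$ is spanned by $\kappa_1$ and $\psi$.

\begin{lemma}\label{L.app}
We have $\kappa_1\neq0$ in $H^2(BG_3^1)$ and $\kappa_2\neq0$ in $H^4(BG_5^1)$.
\end{lemma}

\begin{proof}
On $\M_{3,1}$ the class $\kappa_1$ is nonzero and has degree zero on the fibers of $\pi$, while $\psi$ has degree $4$. So $\kappa_1$ is not a multiple of $\psi$, and (\ref{eq.gysin}) gives the first claim.

For the second, by (\ref{eq.gysin}) and Harer's theorem it is enough to show that $\kappa_2$, $\psi\kappa_1$ and $\psi^2$ are linearly independent on $\M_{5,1}$. Suppose that
$$
a\,\kappa_2+b\,\psi\kappa_1+c\,\psi^2=0 .
$$
Multiply in turn by $\kappa_1^2$, $\psi\kappa_1$ and $\psi^2$, and push forward to $\M_5$. Using $\kappa_0=8$, the relations (\ref{eq.five}) and $\kappa_3\neq0$, we get
$$
8b+c=0,\qquad 160a+288b+20c=0,\qquad 20a+20b+c=0 .
$$
The first two equations give $c=-8b$ and $a=-\frac45b$. The third then reads $-4b=0$, so $a=b=c=0$.
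\end{proof}

\end{document}
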